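\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\tmu{\mu^{\times}}
\def\htmu{\widehat{\mu}^{\times}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\def\txi{\widetilde{\xi}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Translates of the $p$-adic Thue--Morse number]
{On the multiplicative approximation to the translates of the
$p$-adic Thue--Morse number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime number and $\xi = 1 - p - p^2 + p^3 - \ldots$ the $p$-adic
Thue--Morse number. Bugeaud showed that its multiplicative irrationality
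exponent is $3$ and that its uniform multiplicative exponent is $2$. He
conjectured the same for $u\xi+v$, for all rational numbers $u \ne 0$ and $v$.
We prove this conjecture, which includes the Thue--Morse number over $\{0,1\}$,
and determine the best asymptotic constant of approximation. We also show that,
for every $\eps>0$, all but finitely many reduced fractions $a/b$ with
$|b\xi-a|_p<|ab|^{-1-\eps}$ lie in finitely many computable families. The list of
families proposed by Bugeaud is complete for $\eps>1/8$ and incomplete for
$\eps<1/8$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $p$ be a prime number and $\zeta$ an irrational $p$-adic number. The usual
irrationality exponent $\mu(\zeta)$ compares $|b\zeta-a|_p$ with
$\max\{|a|,|b|\}$. In multiplicative approximation, studied by Badziahin and
Bugeaud \cite{BaBu} and by Bugeaud and Schleischitz \cite{BuSc}, the maximum is
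replaced by the geometric mean.

\begin{definition}
We denote by $\tmu(\zeta)$ the supremum of the real numbers $\mu$ such that
infinitely many pairs of nonzero integers $(a,b)$ satisfy
$$
|b\zeta-a|_p \le |ab|^{-\mu/2}.
$$
We denote by $\htmu(\zeta)$ the supremum of the real numbers $\mu$ such that, for
every large real number $Z$, some pair of integers $(a,b)$ satisfies
$$
0<|ab|^{1/2}\le Z, \quad |b\zeta-a|_p\le Z^{-\mu}.
$$
\end{definition}

By the box principle, both exponents are at least $2$; see \cite{BuSc}. They are
unchanged when $\zeta$ is inverted or multiplied by a nonzero rational number.
Rational translations, on the other hand, can change them. A fraction $a/b$ with
$|a|$ much smaller than $|b|$ is close to $0$ in the real sense. Thus, to bound
$\tmu(\zeta+v)$, one has to control the fractions which are at the same time
$p$-adically close to $\zeta$ and close to $-v$ in the real sense, and this is a
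different problem for each $v$.

Our aim is to solve all these problems at once for the $p$-adic Thue--Morse
number, by treating the translation as an indeterminate in a Pad\'e-type
construction. The method also locates the good multiplicative approximations, and
so gives much more than the values of the exponents.

\section{Thue--Morse numbers over an arbitrary alphabet}\label{sec:2}

Let $t_n$ be $1$ or $-1$ according as the sum of the binary digits of $n \ge 0$ is
even or odd. Set
$$
T(z)=\sum_{n\ge0}t_nz^n=\prod_{i\ge0}(1-z^{2^i}), \qquad \xi=T(p)\in\Z_p .
$$
Since $(t_n)_{n \ge 0}$ is not ultimately periodic, $T(z)$ and $\xi$ are
irrational. Changing the alphabet, shifting the sequence, or altering finitely
many of its terms replaces $\xi$ by a number $u\xi+v$ with $u,v$ rational. For
instance, the alphabet $\{0,1\}$ gives
$$
\txi=1+p^3+p^5+p^6+\ldots=\frac{\xi}{2}+\frac{1}{2(1-p)}.
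$$

Bugeaud and Yao \cite{BuYao} proved that $\mu(\xi)=2$. Bugeaud
\cite[Theorem 2.1]{Bu23} then proved that $\tmu(\xi)=3$ and $\htmu(\xi)=2$. More
precisely, he showed that $|ab|^{3/2}|b\xi-a|_p$ is bounded away from $0$ for
$ab \ne 0$, and is bounded along an infinite sequence of pairs. Right after this
statement, he conjectured that it remains true for $\txi$ and for every $u\xi+v$.
Our first result confirms this and gives the best asymptotic constant in terms of
the \emph{real} Thue--Morse number
$$
\theta=\sum_{n\ge0}\frac{t_n}{p^{n+1}} .
$$

\begin{theorem}\label{th:main}
Let $u,v$ be rational numbers with $u\ne0$, and set $\zeta=u\xi+v$. Then
$$
\tmu(\zeta)=3\quad\hbox{and}\quad\htmu(\zeta)=2 .
$$
Moreover, the quantity
$$
c(\zeta)=\liminf_{|ab|\to\infty}\ |ab|^{3/2}\,|b\zeta-a|_p
$$
is finite and positive, and $c(\zeta)^2$ is a rational multiple of $\theta^3$. In
particular,
$$
c(\txi)=(p-1)^3\,\theta^{3/2},\qquad
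c(\xi)=\begin{cases}(\theta/2)^{3/2}&\hbox{if $p\ge3$},\\
\sqrt2\,\theta^{3/2}&\hbox{if $p=2$}.\end{cases}
$$
\end{theorem}

The constant $c(\zeta)$ is given in general by \eqref{eq:const} below. It is
transcendental, since $\theta$ is transcendental by a theorem of Mahler
\cite{Mah29}.

Theorem \ref{th:main} comes from a description of the solutions, in nonzero
integers $a,b$, to
\begin{equation}\label{eq:eps}
|b\zeta-a|_p<|ab|^{-1-\eps}.
\end{equation}
For $k\ge0$, set
$$
X_k=p^{2^k},\qquad \Pi_k=\prod_{0\le i<k}(1-X_i),
$$
so that $\xi=\Pi_kT(X_k)$ and $|\Pi_k|\sim\theta X_k$. To a rational function $R$
in $\Q(z)$ we attach the rational numbers
$$
[R]_k=\Pi_k\,R(X_k),
$$
which are defined for all large $k$. Put $d_0=1$ and $d_n=t_n-t_{n-1}$ for
$n\ge1$. For every positive $x$ with $d_x=0$, that is, for
$x=2,6,8,10,14,\ldots$, put
$$
S_x(z)=\sum_{0 \le n<x}d_nz^n,\qquad R_x(z)=\frac{S_x(z^2)}{1+z}.
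$$
For example,
$$
R_2(z)=\frac{1-2z^2}{1+z},\qquad R_6(z)=\frac{1-2z^2+2z^6-2z^8+2z^{10}}{1+z}.
$$
The fractions $[R_{4j+2}]_k$, $j\ge0$, are those found in \cite[Section 4]{Bu23}.
It is suggested there that, for $\zeta=\xi$ and every $\eps>0$, they account for
all but finitely many solutions to \eqref{eq:eps}. We show that the threshold for
the validity of this statement is $\eps=1/8$.

\begin{theorem}\label{th:gap}
Let $\zeta=u\xi+v$ be as in Theorem \ref{th:main}. If $\eps>1/8$, then all but
finitely many reduced fractions $a/b$ satisfying \eqref{eq:eps} are of the form
$$
u[R_2]_k+v\quad\hbox{or}\quad u[R_6]_k+v .
$$
If $\eps<1/8$, then infinitely many of them are not of the form
$u[R_{4j+2}]_k+v$.
\end{theorem}

The following corrected statement holds for every $\eps$.

\begin{theorem}\label{th:all}
For every $\eps>0$, there is a finite, effectively computable subset $\cR_\eps$ of
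$\Q(z)$, independent of $p$, such that all but finitely many reduced fractions
$a/b$ with $|b\xi-a|_p<|ab|^{-1-\eps}$ are of the form $[R]_k$ with $R$ in
$\cR_\eps$. As $|ab|$ tends to infinity with $a,b$ coprime, the limit points
greater than $1$ of
$$
\frac{-\log|b\xi-a|_p}{\log|ab|}
$$
form a decreasing sequence of rational numbers. This sequence is independent of
$p$, tends to $1$, and begins with $3/2$, $7/6$, $9/8$.
\end{theorem}

Our last theorem shows that, in the orbit of $\xi$ under ${\rm PGL}_2(\Q)$, the
exponent $3$ occurs only for the numbers of Theorem \ref{th:main} and their
inverses.

\begin{theorem}\label{th:mob}
Let $u,v,u',v'$ be rational numbers with $uv'\ne u'v$, and set
$\zeta=(u\xi+v)/(u'\xi+v')$. Then $\htmu(\zeta)=2$. We have $\tmu(\zeta)=3$ if
$uu'=0$, and $\tmu(\zeta)\le9/4$ otherwise.
\end{theorem}

We have not determined the exact value of $\tmu(\zeta)$ when $uu'\ne0$; see
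Section \ref{sec:7}.

The transport of Pad\'e approximants along a Mahler equation is a known source of
irrationality measures; see Adamczewski and Rivoal \cite{AdRi} and
\cite{Bu11,BuYao,Bu23}. Theorem \ref{th:all} is also close in spirit to the work
of Badziahin \cite{Bad}, who computed the irrationality exponent of real values of
Mahler products from the continued fraction of the product. It is observed in
\cite{Bu23} that a direct extension of the method to $u\xi+v$ would require the
non-vanishing of further Hankel determinants. We show that a single table of
determinants, independent of $u$ and $v$, suffices.

Up to a rational factor, $\xi+v$ is equal to $G(X_k)+\lambda_k$, where
$G(z)=(1-z)T(z)$ and $\lambda_k$ is a rational number of height at most about
$X_k$. The Pad\'e approximants of order $n$ to $G(z)+\lambda$ may have degree
comparable to $n$ in $\lambda$, which is too large for the substitution
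$\lambda=\lambda_k$. We allow about $\sqrt n$ extra degrees in $z$. As in Siegel's
lemma, this lowers the degree in $\lambda$ to about $\sqrt n$, so that both losses
are negligible. The non-vanishing needed to get two independent approximants can
then be checked at $\lambda=0$.

We estimate the fractions $[R]_k$ in Section \ref{sec:3} and study the
determinants attached to $G(z)$ in Section \ref{sec:4}. The construction just
outlined occupies Section \ref{sec:5}, and the theorems are proved in Section
\ref{sec:6}. We do not use the results of \cite{Bu23}.

The notations $\ll$, $\asymp$, $\sim$ and $o(1)$ refer to $k$ tending to infinity,
all other data being fixed. We write $\ord$ for the order of vanishing at $z=0$.

\section{Good approximations attached to rational functions}\label{sec:3}

Let $R=A/B$ be a nonzero rational function, where $A,B$ are coprime integer
polynomials, and assume that $B(1)\ne0$. Set
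$$
w(R)=\frac{\ord(BT-A)}{\deg A+\deg B+1}.
$$

\begin{lemma}\label{lem:size}
Let $\zeta=u\xi+v$ be as in Theorem \ref{th:main}. Assume that $v=0$ or that
$\deg A\ge\deg B$. Write $u[R]_k+v=a_k/b_k$ in lowest terms. Then $|a_kb_k|$ tends
to infinity and
$$
|b_k\zeta-a_k|_p=|a_kb_k|^{-w(R)+o(1)} .
$$
\end{lemma}

\begin{proof}
Assume first that $\zeta=\xi$. The greatest common divisor of $A(X_k)$ and
$B(X_k)$ is bounded. For $i<k$, that of $1-X_i$ and $B(X_k)$ divides $B(1)$, since
$X_k\equiv1$ modulo $X_i-1$. Hence
$$
\gcd\bigl(\Pi_kA(X_k),B(X_k)\bigr)\ll|B(1)|^k=X_k^{o(1)} .
$$
The assertion now follows from the estimates
$$
|\Pi_kA(X_k)|\asymp X_k^{\deg A+1},\qquad |B(X_k)|\asymp X_k^{\deg B},
$$
$$
|B(X_k)\xi-\Pi_kA(X_k)|_p=|(BT-A)(X_k)|_p\asymp X_k^{-\ord(BT-A)} .
$$
In general, as $r$ runs through $\Q$, the quotient of the denominator of $ur+v$ by
that of $r$ takes only finitely many values. Our assumption ensures that
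$|u[R]_k+v|\asymp|[R]_k|$. Thus, passing from $\xi$ to $\zeta$ does not change the
orders of magnitude of $|a_k|$, $|b_k|$ and $|b_k\zeta-a_k|_p$.
\end{proof}

For any nonzero $R$ in $\Q(z)$, put $R^*(z)=(1-z)R(z^2)$, so that
$[R^*]_k=[R]_{k+1}$. Finitely many applications of this operation remove a pole at
$1$. Hence $w$ extends to all nonzero $R$, with rational values independent of
$p$, in such a way that $w(R^*)=w(R)$ and that Lemma \ref{lem:size} remains true
for $\zeta=\xi$.

The series $G(z)=(1-z)T(z)=\sum_{n\ge0}d_nz^n$ satisfies
\begin{equation}\label{eq:fe}
(1+z)T(z)=G(z^2),\qquad (1+z)G(z)=(1-z)G(z^2).
\end{equation}
We have $d_{2n+1}=-2t_n$. Thus, if $d_x=0$, then $x$ is even and
$d_{x-1}, d_{x+1}$ belong to $\{-2,2\}$. Furthermore, $S_x(1)=t_{x-1}\ne0$. We
deduce from \eqref{eq:fe} that
\begin{equation}\label{eq:Rx}
w(R_x)=1+\frac1x,\qquad |\xi-[R_x]_k|_p=|2|_p\;p^{-2^{k+1}(x+1)} .
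\end{equation}
Since $x+1$ is odd, distinct pairs $(x,k)$ give distinct fractions $[R_x]_k$.

For $R_2$ we need a sharper estimate.

\begin{lemma}\label{lem:const}
Let $\zeta=u\xi+v$ be as in Theorem \ref{th:main}. Write $u[R_2]_k+v=a_k/b_k$ in
lowest terms, with $b_k=\delta_k(1+X_k)>0$. Then $\delta_k$ takes finitely many
values, and
\begin{equation}\label{eq:const}
\liminf_{k\to\infty}|a_kb_k|^{3/2}|b_k\zeta-a_k|_p
=\liminf_{k\to\infty}|2u\delta_k|_p\,\bigl(2|u|\delta_k^2\theta\bigr)^{3/2}.
\end{equation}
Let $k\ge2$. For $\zeta=\xi$, we have $\delta_k=1/2$ if $p\ge3$ and $\delta_k=1$
if $p=2$. For $\zeta=\txi$, we have $\delta_k=p-1$.
\end{lemma}

\begin{proof}
Let $k\ge2$. The integer $1+X_k$ is prime to $1-2X_k^2$ and is not divisible by
$4$. It has no odd prime factor in common with $\Pi_k$, since every prime factor
of $\Pi_k$ divides $X_k-1$. This gives the value of $\delta_k$ for $\xi$, and the
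finiteness assertion follows as in the previous proof. Formula \eqref{eq:const}
results from \eqref{eq:Rx} and $|[R_2]_k|\sim2\theta X_k^2$, which give
$$
|b_k\zeta-a_k|_p=|2u\delta_k|_pX_k^{-6},\qquad
|a_kb_k|\sim2|u|\delta_k^2\theta X_k^4 .
$$
Finally, let $\zeta=\txi$. If $p$ is odd, then $4$ divides $\Pi_k$, so $[R_2]_k/2$
has denominator $(1+X_k)/2$. This integer is prime to $2(p-1)$, whence
$b_k=(p-1)(1+X_k)$. If $p=2$, then the numerator and the denominator of $[R_2]_k$
are odd, so $([R_2]_k-1)/2$ has denominator $1+X_k$.
\end{proof}

\section{Use of Toeplitz determinants}\label{sec:4}

Let $K$ be a field and $f=\sum_{n\ge0}f_nz^n$ a series in $K[[z]]$. Put $f_n=0$
for $n<0$. For integers $x,y\ge1$ and $h\ge0$, let $V_f(x,y;h)$ denote the
$K$-vector space of pairs $(P,Q)$ in $K[z]^2$ such that
$$
\deg P<x+h,\qquad\deg Q<y+h,\qquad Qf\equiv P\pmod{z^{x+y}} .
$$
Its dimension is at least $2h$. By looking at the coefficients of
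$z^x,\ldots,z^{x+y-1}$, we see that $V_f(x,y;0)=\{0\}$ if and only if
$$
D_f(x,y):=\det(f_{x+i-j})_{0\le i,j<y}\ne0 .
$$
Up to sign, this is a shifted Hankel determinant. We write $D(x,y)$ for
$D_G(x,y)$, with $K=\Q$.

The first lemma rests on the separation of even and odd indices, a device used for
the Thue--Morse sequence by Allouche, Peyri\`ere, Wen and Wen \cite{APWW}.

\begin{lemma}\label{lem:double}
If $D(x,y)\ne0$, then $D(2x,2y)\ne0$.
\end{lemma}

\begin{proof}
Let $(P,Q)$ be in $V_G(2x,2y;0)$ and write
$$
(1+z)P=P_0(z^2)+zP_1(z^2),\qquad(1-z)Q=Q_0(z^2)+zQ_1(z^2).
$$
By \eqref{eq:fe}, we have $(1-z)Q(z)G(z^2)\equiv(1+z)P(z)$ modulo $z^{2x+2y}$.
Thus, $(P_0,Q_0)$ is in $V_G(x,y;1)$, while $(P_1,Q_1)$ is in $V_G(x,y;0)$ and is
therefore zero. Taking $z=-1$ and $z=1$, we get $P_0(1)=Q_0(1)=0$. Consequently,
$(P_0,Q_0)/(1-z)$ is in $V_G(x,y;0)$, and is zero as well.
\end{proof}

In the next lemma, the case $x=y$ goes back to \cite{APWW}, and the other case is
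a variant of a result of Bugeaud and Han \cite{BuHan}. We give a short proof, in
the spirit of Baum and Sweet \cite{BaSw}.

\begin{lemma}\label{lem:diag}
If $x=y$ or if $x+y$ is a power of $2$, then $D(x,y)\ne0$.
\end{lemma}

\begin{proof}
For $n\ge1$, write $d_n=2e_n$. Since $e_{2n+1}=-t_n$ and $e_{2n}=e_n+t_{n-1}$, the
integer $e_n$ is odd if and only if the $2$-adic valuation of $n$ is even. Hence
the image $E$ of $\sum_{n\ge1}e_nz^n$ in $\F_2[[z]]$ satisfies
$$
E^2+E=\frac{z}{1+z}.
$$
This equation has no solution in $\F_2(z)$, because its right-hand side has a
simple pole. For $(P,Q)$ in $V_E(y,y;0)$, the polynomial
$$
(1+z)(P^2+PQ)+zQ^2
$$
is divisible by $z^{2y}$ and has degree less than $2y$. It is therefore zero,
which forces $Q=0$ and then $P=0$. Thus, $D_E(y,y)\ne0$.

If $x\ge y$, then $2^{-y}D(x,y)$ is an integer whose reduction modulo $2$ is
$D_E(x,y)$. This settles the case $x=y$. Assume now that $x+y=2^m$. We have
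$e_n\equiv e_{2^m-n}$ modulo $2$ for $0<n<2^m$. For $x\ge y$, a transposition then
gives $D_E(x,y)=D_E(y,y)$, so $2^{-y}D(x,y)$ is odd. For $x<y$, observe that
$1/G\equiv G$ modulo $4$. By the previous case, $2^{-x}D_{1/G}(y,x)$ is odd. Since
exchanging $P$ and $Q$ maps $V_G(x,y;0)$ onto $V_{1/G}(y,x;0)$, we get
$D(x,y)\ne0$.
\end{proof}

Assume that $D(x,y)=0$, and fix a nonzero pair $(P,Q)$ of integer polynomials in
$V_G(x,y;0)$. Neither $P$ nor $Q$ is zero, since $G(0)=1$. Put
$$
R_{x,y}(z)=\frac{P(z^2)}{(1+z)Q(z^2)} .
$$
This does not depend on the chosen pair, since the determinant of two such pairs
is divisible by $z^{x+y}$ and has degree less than $x+y$. By \eqref{eq:fe}, we
have $(1+X_{k-1})\xi=\Pi_{k-1}G(X_k)$. Hence, for large $k$, the integers
$$
a'_k=\Pi_{k-1}P(X_k),\qquad b'_k=(1+X_{k-1})Q(X_k)
$$
are nonzero, have quotient $[R_{x,y}]_{k-1}$, and satisfy
\begin{equation}\label{eq:zero}
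|a'_k|\ll X_k^{x-1/2},\qquad|b'_k|\ll X_k^{y-1/2},\qquad
|b'_k\xi-a'_k|_p\le X_k^{-x-y}.
\end{equation}

\begin{lemma}\label{lem:table}
Assume that $D(x,y)=0$ and $x+y\le17$. Then $x>y$. Moreover, either $R_{x,y}$ is
one of $R_2$, $R_2^*$, $R_2^{**}$, $R_6$, $R_6^*$, or $R_{x,y}=A/B$ in lowest
terms, with $B(1)\ne0$, $\deg A\ge\deg B$ and $w(R_{x,y})\le9/8$.
\end{lemma}

\begin{proof}
The integers $2^{-\min\{x,y\}}D(x,y)$, for $x+y\le17$, are as follows.
{\scriptsize
$$
\setlength{\arraycolsep}{3.2pt}
\begin{array}{r|*{16}{r}}
y\backslash x&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
1&-1&0&1&-1&1&0&-1&0&1&0&-1&1&-1&0&1&-1\\
2&2&1&1&0&1&1&1&1&1&1&1&0&1&1&1\\
3&-3&-1&1&1&1&-1&0&0&0&1&-1&-1&-1&0\\
4&5&4&3&1&2&1&0&0&0&1&2&1&1\\
5&-7&-1&5&-4&3&-1&0&0&0&1&-3&1\\
6&10&9&7&1&7&1&1&1&1&1&4\\
7&-13&-11&8&12&16&5&1&0&-1&-3\\
8&18&25&28&16&28&9&2&1&1\\
9&-23&-11&48&-44&40&5&-5&-1\\
10&30&49&65&1&65&25&15\\
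11&-37&-41&87&96&105&-70\\
12&47&100&177&81&273\\
13&-57&-41&267&-435\\
14&70&169&302\\
15&-83&-181\\
16&101
\end{array}
$$
}%
The table can be checked by hand from $D(x,0)=D(0,y)=1$, $D(x,1)=d_x$ and the
Desnanot--Jacobi identity
$$
D(x,y)^2=D(x-1,y)D(x+1,y)+D(x,y-1)D(x,y+1),
$$
with a direct evaluation of the few entries that this identity leaves
undetermined. We go through the zeros.

At $(x,1)$, for $x=2,6,8,10,14$, we can take $(P,Q)=(S_x,1)$. Then $R_{x,1}=R_x$,
and \eqref{eq:Rx} applies.

At $(2x,2)$, for $x=2,6$, we can take $(P,Q)=((1-z)S_x(z^2),1+z)$, by
\eqref{eq:fe}. This gives $R_x^*$.

For $7\le x\le9$ and $3\le y\le5$, we use that
$$
(1+z^2)G(z)=(1-z)^2G(z^4)\equiv(1-z)^2(1-2z^4)\pmod{z^{12}} .
$$
We can take $(P,Q)=z^m((1-z)^2(1-2z^4),1+z^2)$, with $m=\max\{0,x+y-12\}$. This
gives $R_2^{**}$.

At $(8,7)$, we take
$$
P=1-z^2-z^3-z^4+z^6+2z^7,\quad Q=(1+z+z^2)(1+z+z^2+z^3+z^4).
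$$
At $(14,3)$, we take $Q=1+z+z^2$, and for $P$ the truncation of $(1-z^3)T(z)$ at
degree $13$. In these two cases, $P$ and $Q$ are coprime, of degrees $x-1$ and
$y-1$, we have $P(1)=\pm1$ and $Q(1)\ne0$, and $\ord(QG-P)=x+y$. Thus, the
fraction defining $R_{x,y}$ is in lowest terms, $w(R_{8,7})=15/14$ and
$w(R_{14,3})=17/16$.
\end{proof}

\section{Pad\'e-type approximants with a parameter}\label{sec:5}

\begin{definition}
Let $\zeta$ be an irrational $p$-adic number. A pair $(x,y)$ of positive integers
is regular for $\zeta$ if, for every $\eta>0$ and every sufficiently large $k$,
the system
\begin{equation}\label{eq:box}
|a'|\le X_k^{x+\eta},\qquad|b'|\le X_k^{y+\eta},\qquad
|b'\zeta-a'|_p\le X_k^{-x-y+\eta}
\end{equation}
has two linearly independent solutions $(a',b')$ in $\Z^2$.
\end{definition}

Constant factors are absorbed by $\eta$. Hence, if $(x,y)$ is regular for $\zeta$
and $r/q$ is a nonzero rational number, then
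\begin{enumerate}
\item[(i)] $(x,y)$ is regular for $r\zeta/q$;
\item[(ii)] $(y,x)$ is regular for $1/\zeta$;
\item[(iii)] $(x,y)$ is regular for $\zeta+r/q$, provided that $x\ge y$.
\end{enumerate}
Indeed, it suffices to replace $(a',b')$ by $(ra',qb')$, by $(b',a')$, and by
$(qa'+rb',qb')$, respectively. The point of the next proposition is that it also
covers the case $x<y$.

\begin{proposition}\label{prop:reg}
If $D(x,y)\ne0$, then $(x,y)$ is regular for $u\xi+v$, for all rational numbers
$u\ne0$ and $v$.
\end{proposition}

The proof requires three lemmas.

\begin{lemma}\label{lem:indep}
Let $K$ be a field, and let $f$ in $K[[z]]$ satisfy $D_f(x,y)\ne0$. Let $h \ge 1$.
Every subspace of $V_f(x,y;h)$ of dimension greater than $h$ contains two pairs
$(P_1,Q_1)$, $(P_2,Q_2)$ with $P_1Q_2\ne P_2Q_1$.
\end{lemma}

\begin{proof}
Otherwise, there are coprime polynomials $P_0,Q_0$ such that the subspace consists
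of the pairs $(CP_0,CQ_0)$, where $C$ runs through a space of polynomials of
dimension greater than $h$. The latter contains nonzero polynomials $C_1,C_2$ with
$\deg C_1\le\deg C_2-h$. Then $(C_1P_0,C_1Q_0)$ is a nonzero element of
$V_f(x,y;0)$, a contradiction.
\end{proof}

Let $\lambda$ be an indeterminate. We regard $G+\lambda$ as a power series over
$\Q(\lambda)$.

\begin{lemma}\label{lem:siegel}
Assume that $D(x,y)\ne0$, and let $h>\sqrt{x+y}$ be an integer. Then
$V_{G+\lambda}(x,y;h)$ contains two pairs $(P_1,Q_1)$, $(P_2,Q_2)$ of polynomials
in $\Z[z,\lambda]$, of degree less than $h$ in $\lambda$, with $P_1Q_2\ne P_2Q_1$.
\end{lemma}

\begin{proof}
Let $U$ be the $\Q$-vector space of the pairs in $V_{G+\lambda}(x,y;h)$ whose
coefficients are polynomials in $\lambda$ of degree less than $h$. It is defined
by $(h+1)(x+y)$ homogeneous linear equations in $h(x+y+2h)$ unknowns. Hence
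$$
\dim_\Q U\ge2h^2-(x+y)>h^2 .
$$
Let $r$ be the dimension over $\Q(\lambda)$ of the span of $U$. We can choose $r$
among the coefficients in $z$ of $P$ and $Q$ which determine each element $(P,Q)$
of this span. On $U$, they are polynomials of degree less than $h$. Thus,
$\dim_\Q U\le rh$, and so $r>h$.

The determinant $D_{G+\lambda}(x,y)$ is a polynomial in $\lambda$ whose value at
$0$ is $D(x,y)$. It is therefore nonzero. By Lemma \ref{lem:indep}, the
alternating form $P_1Q_2-P_2Q_1$ does not vanish identically on the span of $U$,
hence not on $U$. It remains to clear denominators.
\end{proof}

The third lemma ensures that independence is preserved by specialization.

\begin{lemma}\label{lem:generic}
Let $\Delta$ be a nonzero polynomial in $\Q[z,W]$. Then $\Delta(X_k,\Pi_k)\ne0$ for
every sufficiently large $k$.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ has integer coefficients and is not divisible by $W$.
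Write $\Delta(z,0)=(z-1)^mC(z)$, with $C$ in $\Z[z]$ and $C(1)\ne0$. The integers
$X_i+1$, $i\ge1$, exceed $2$ and are not divisible by $4$, and no odd prime
divides two of them. So there is an odd prime $\ell$ which divides some $X_i+1$
and does not divide $C(1)$.

For $k>i$ we have $X_k\equiv1$ modulo $\ell$. Hence $\ell$ divides neither
$C(X_k)$ nor $X_k+1=(X_{k+1}-1)/(X_k-1)$. It follows that the $\ell$-adic
valuation of $\Delta(X_k,0)$ is finite and independent of $k>i$, while that of
$\Pi_k$ tends to infinity. Since $\Delta(X_k,\Pi_k)\equiv\Delta(X_k,0)$ modulo
$\Pi_k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By (i), we may assume that $u=1$. Put $h=\lfloor\sqrt{x+y}\rfloor+1$. We claim
that, for large $k$, there are two linearly independent integer pairs $(a_1,b_1)$,
$(a_2,b_2)$ with
\begin{equation}\label{eq:claim}
|a_i|\ll X_k^{x+2h},\qquad|b_i|\ll X_k^{y+2h},\qquad
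|b_i(\xi+v)-a_i|_p\le X_k^{-x-y}.
\end{equation}

Let $q$ be the denominator of $v$ and set $\lambda_k=v(1-X_k)/\Pi_k$. The real
sequence $(\lambda_k)$ is bounded, $q\Pi_k\lambda_k$ is an integer, and
$$
(1-X_k)(\xi+v)=\Pi_k\bigl(G(X_k)+\lambda_k\bigr).
$$
Assume that $v\ne0$. With $P_i,Q_i$ as in Lemma \ref{lem:siegel}, define
\begin{align*}
a_i&=\Pi_k\,(q\Pi_k)^h\,P_i(X_k,\lambda_k),\\
b_i&=(1-X_k)\,(q\Pi_k)^h\,Q_i(X_k,\lambda_k).
\end{align*}
These are integers, and they satisfy the first two inequalities of
\eqref{eq:claim}. Furthermore,
$$
b_i(\xi+v)-a_i=\Pi_k\,(q\Pi_k)^h\,\bigl(Q_i\cdot(G+\lambda)-P_i\bigr)(X_k,\lambda_k).
$$
The series $Q_i\cdot(G+\lambda)-P_i$ is divisible by $z^{x+y}$, and its
coefficients are integer polynomials in $\lambda$ of degree at most $h$. Hence the
right-hand side is in $X_k^{x+y}\Z_p$, which is the third inequality. Finally,
since $v\ne0$,
$$
W^{2h}\,(P_1Q_2-P_2Q_1)\Bigl(z,\frac{v(1-z)}{W}\Bigr)
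$$
is a nonzero polynomial in $z$ and $W$. By Lemma \ref{lem:generic}, we have
$a_1b_2\ne a_2b_1$ for large $k$.

If $v=0$, then Lemma \ref{lem:indep} provides two pairs of polynomials of $\Z[z]$
in $V_G(x,y;1)$ with $P_1Q_2\ne P_2Q_1$. The same formulas, with $\lambda_k=0$,
prove the claim in this case.

By Lemma \ref{lem:double}, the claim applies to $(2^jx,2^jy)$ for every fixed
$j\ge0$. We use it with $k-j$ in place of $k$. Since $X_{k-j}^{2^j}=X_k$, we obtain
\eqref{eq:claim} with $2h$ replaced by
$$
2^{1-j}\Bigl(\sqrt{2^j(x+y)}+1\Bigr).
$$
Given $\eta>0$, this is less than $\eta$ for a suitable $j$, and the proposition
follows.
\end{proof}

\section{Proofs of Theorems \ref{th:main} to \ref{th:mob}}\label{sec:6}

In the next two lemmas, $\zeta$ is any irrational $p$-adic number.

\begin{lemma}\label{lem:gap}
Let $\eta>0$ and $k$ be such that $X_k^\eta>2$. Let $a,b$ be integers with
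$$
|a|=X_k^\alpha,\qquad|b|=X_k^\beta,\qquad|b\zeta-a|_p\le X_k^{-s}.
$$
If
\begin{equation}\label{eq:gap}
\max\{\alpha+y,\beta+x\}+3\eta\le\min\{s,x+y\},
\end{equation}
then every integer solution $(a',b')$ to \eqref{eq:box} is proportional to
$(a,b)$.
\end{lemma}

\begin{proof}
The integer $n=ab'-a'b=b(b'\zeta-a')-b'(b\zeta-a)$ satisfies
$$
|n|\le2X_k^{\max\{\alpha+y,\beta+x\}+\eta},\qquad
|n|_p\le X_k^{-\min\{s,x+y\}+\eta}.
$$
Hence $|n|\,|n|_p\le2X_k^{-\eta}<1$, and $n=0$.
\end{proof}

\begin{lemma}\label{lem:loc}
For every $\eps>0$, there is $\eta>0$ with the following property. To every
solution $(a,b)$ to \eqref{eq:eps} with $|ab|$ sufficiently large, we can attach
positive integers $k,x,y$, where $k$ tends to infinity with $|ab|$ and
$$
x+y\le2+\frac2\eps,
$$
such that every integer solution to \eqref{eq:box} is proportional to $(a,b)$ and
$(x,y)$ is not regular for $\zeta$.
\end{lemma}

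\begin{proof}
Choose $\eta>0$ such that $(2+12\eta)/\eps+2+6\eta<\lfloor2/\eps\rfloor+3$. Since
$X_{k+1}=X_k^2$, we can choose $k$ such that
$$
1+6\eta\le e:=\frac{\eps\log|ab|}{\log X_k}<2+12\eta .
$$
Define $\alpha,\beta\ge0$ as in Lemma \ref{lem:gap}. Then $\alpha+\beta=e/\eps$,
and we may take $s=\alpha+\beta+e$. The integers $x=\lceil\alpha+3\eta\rceil$ and
$y=\lceil\beta+3\eta\rceil$ satisfy
$$
\alpha+3\eta\le x\le\alpha+e-3\eta,\qquad\beta+3\eta\le y\le\beta+e-3\eta .
$$
This gives \eqref{eq:gap}, hence the proportionality. We also have
$x+y<e/\eps+2+6\eta$, so $x+y\le2+2/\eps$ by our choice of $\eta$. Only finitely
many pairs obey this bound. Thus, for $k$ large enough, \eqref{eq:box} has two
independent solutions for each of them which is regular, and $(x,y)$ is not one of
these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Let $\eps>1/8$, and let $a/b$ be a reduced solution to \eqref{eq:eps} with $|ab|$
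large. Take $k,x,y$ as in Lemma \ref{lem:loc}. Then $x+y\le17$, and $D(x,y)=0$ by
Proposition \ref{prop:reg}. By Lemma \ref{lem:table}, we have $x>y$. Let $q$ be a
common denominator of $u$ and $v$. By \eqref{eq:zero}, the pair
$$
\bigl(q(ua'_k+vb'_k),\,qb'_k\bigr)
$$
satisfies \eqref{eq:box}. Consequently,
\begin{equation}\label{eq:ident}
\frac ab=u\,[R_{x,y}]_{k-1}+v .
\end{equation}
By Lemma \ref{lem:size}, the functions in the second alternative of Lemma
\ref{lem:table} give only finitely many reduced solutions to \eqref{eq:eps}. Since
$[R^*]_k=[R]_{k+1}$, the first assertion is proved.

If $\eps<1/8$, then Lemma \ref{lem:size} and \eqref{eq:Rx} show that, for every
large $k$, the fraction $u[R_8]_k+v$ satisfies \eqref{eq:eps} and differs from all
the fractions $u[R_{4j+2}]_{k'}+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Set
$$
\cR_\eps=\{R_{x,y}:\ D(x,y)=0,\ x+y\le2+2/\eps\}.
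$$
For $v=0$, the derivation of \eqref{eq:ident} does not need the inequality $x>y$,
so it is valid for every $\eps>0$. This proves the first assertion.

By Lemma \ref{lem:size} and the remark following it, every $w(R)$ is a limit
point, and every limit point greater than $1+\eps$ is equal to $w(R)$ for some $R$
in $\cR_\eps$. Hence the limit points greater than $1$ are rational, do not depend
on $p$, and only finitely many of them exceed $1+\eps$. By \eqref{eq:Rx}, there
are infinitely many of them, including $3/2$, $7/6$ and $9/8$. By Theorem
\ref{th:gap}, these are the three largest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\Phi(a,b)=|ab|^{3/2}|b\zeta-a|_p$. We apply Theorem \ref{th:gap} with
$\eps=1/4$. Since $w(R_2)=3/2$ and $w(R_6)=7/6<5/4$, we have
$\Phi(a,b)\ge|ab|^{1/4}$ for all but finitely many reduced fractions $a/b$ which
are not of the form $u[R_2]_k+v$. Furthermore, $\Phi(ga,gb)\ge g^2\Phi(a,b)>0$ for
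all nonzero integers $g,a,b$, so the pairs which are not coprime do not affect the
lower limit. Thus, $c(\zeta)$ is equal to \eqref{eq:const}. All the assertions on
$c(\zeta)$ follow from Lemma \ref{lem:const}, and they imply that $\tmu(\zeta)=3$.

Assume now that $\htmu(\zeta)>\mu>2$. Fix a power $N$ of $2$ such that
$2N/\mu\le N-3$. For large $k$, taking $Z=X_k^{N/\mu}$ in the definition of
$\htmu$, we get nonzero integers $a,b$ with
$$
|a|=X_k^\alpha,\quad|b|=X_k^\beta,\quad\alpha+\beta\le N-3,\quad
|b\zeta-a|_p\le X_k^{-N}.
$$
Put $x=\lceil\alpha\rceil+1$ and $y=N-x$. Then $x\ge\alpha+1$ and $y\ge\beta+1$, so
\eqref{eq:gap} holds with $s=N$ and $\eta=1/3$. But, by Lemma \ref{lem:diag} and
Proposition \ref{prop:reg}, each of the finitely many pairs of positive integers
of sum $N$ is regular for $\zeta$. For large $k$, this contradicts Lemma
\ref{lem:gap}. Hence $\htmu(\zeta)=2$.
\end{proof}

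\begin{proof}[Proof of Theorem \ref{th:mob}]
If $uu'=0$, then Theorem \ref{th:main} applies to $\zeta$ or to $1/\zeta$. Assume
that $uu'\ne0$. We claim that
\begin{equation}\label{eq:mob}
\hbox{$(x,y)$ is regular for $\zeta$ if $D(\min\{x,y\},\max\{x,y\})\ne0$.}
\end{equation}
Since $1/\zeta$ is of the same form as $\zeta$, property (ii) allows us to assume
that $x\ge y$. By Proposition \ref{prop:reg}, the pair $(y,x)$ is regular for
$u'\xi+v'$. As
$$
\zeta=\frac u{u'}+\frac{u'v-uv'}{u'}\cdot\frac1{u'\xi+v'},
$$
the claim follows from (ii), (i) and (iii).

By \eqref{eq:mob} and Lemma \ref{lem:diag}, every pair whose sum is a power of $2$
is regular for $\zeta$. The previous proof then gives $\htmu(\zeta)=2$. By
\eqref{eq:mob} and Lemma \ref{lem:table}, every pair of sum at most $17$ is
regular for $\zeta$. Lemma \ref{lem:loc} shows that \eqref{eq:eps} has only
finitely many solutions when $\eps>1/8$. Hence $\tmu(\zeta)\le9/4$.
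\end{proof}

\section{Additional remarks}\label{sec:7}

The list of \cite{Bu23} cannot be completed just by adding the missing functions
$R_x$. Indeed, the fractions $a/b=[R_x]_k$ satisfy $|b|\ll|a|^{1/3}$, while the
palindromic prefixes of the Thue--Morse word produce good approximations of a
quite different shape.

\begin{proposition}
For every $\delta>0$, there are $\eps>0$ and infinitely many reduced fractions
$a/b$ such that $|b\xi-a|_p<|ab|^{-1-\eps}$ and $|b|\ge|a|^{1-\delta}$.
\end{proposition}

\begin{proof}
Let $n=2\cdot4^m$, with $m\ge1$. Complementing binary digits, we see that
$t_{2n-1-i}=t_i$ for $0\le i<2n$. Hence $d_{n+i}=-d_{n-i}$ for $|i|<n$. Thus,
$D(n,n-1)$ is the determinant of a skew-symmetric matrix of odd order, and it
vanishes.

Take the corresponding pair in \eqref{eq:zero} and divide it by its greatest
common divisor $X_k^\gamma$, where $\gamma=\gamma(k)\ge0$. With the notation of
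Lemma \ref{lem:gap}, the resulting pair $(a,b)$ satisfies
$$
\alpha\le n-\tfrac12-\gamma+o(1),\quad\beta\le n-\tfrac32-\gamma+o(1),\quad
s=2n-1-\gamma .
$$
By Lemma \ref{lem:gap}, every fixed pair $(x,y)$ which is regular for $\xi$
satisfies
$$
\max\{\alpha+y,\beta+x\}\ge\min\{s,x+y\}-o(1).
$$
By Lemma \ref{lem:diag} and Proposition \ref{prop:reg}, this applies to
$(n-1,n-1)$ and to $(n+1,n-1)$. For the first pair, the maximum is at most
$s-1/2+o(1)$, which forces $\gamma\le1/2+o(1)$. For the second pair, the minimum is
$s$, while $\alpha+y\le s-1/2+o(1)$. Hence
$$
\beta\ge s-(n+1)-o(1)\ge n-\tfrac52-o(1).
$$
Since $\alpha+\beta\le2n-2+o(1)$ and $s\ge\alpha+\beta+1-o(1)$, it suffices to take
$m$ large and $\eps=1/(2n)$.
\end{proof}

We do not have a closed description of all the zeros of $D$. The following special
case is what is missing in Theorem \ref{th:mob}.

\begin{problem}
Is $D(x,y)$ nonzero whenever $1\le x<y$?
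\end{problem}

By \eqref{eq:mob} and Lemmas \ref{lem:diag} and \ref{lem:loc}, a positive answer
would give $\tmu(\zeta)=2$ for all the numbers $\zeta$ of Theorem \ref{th:mob} with
$uu'\ne0$. The converse also holds. Indeed, if $D(x,y)=0$ with $x<y$, then
\eqref{eq:zero}, applied to the pairs $(a'_k,a'_k+b'_k)$, shows that
$$
\tmu\Bigl(\frac{\xi}{\xi+1}\Bigr)\ge\frac{2(x+y)}{x+y-1}>2 .
$$

\end{document}
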